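\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Double curves with triple points]{Double curves of immersed surfaces with triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the systems of paired curves on a closed oriented surface which are the double curves of a generic immersion into $\R^3$, with triple points allowed. There are two conditions. The first is a linear system over $\Z_2$ which extends Kalm\'ar's interlacement criterion for spheres without triple points. The second is that a certain $3$-manifold embeds in $S^3$. The size of this manifold is linear in the genus and the number of triple points, however many double curves there are. Hence realizability is decidable in polynomial time when these two numbers are bounded. Conversely, the embedding problem for any $3$-manifold is encoded by a curve system on $S^2$. In particular it is NP-hard to recognize the double curves of immersed spheres, or of projected $2$-knots, whether or not the pairing is prescribed.
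\end{abstract}

\maketitle

\section{Introduction}

A generic immersion of a closed surface $F$ into $\R^3$ draws a system of closed curves on $F$, the preimage of its self-intersection, and matches these curves in pairs. We determine which paired systems arise in this way. For disjoint circles in $S^2$ the answer was found by Lippner \cite{Li04} and put in closed form by Kalm\'ar \cite{Ka17}. The curves cross exactly when the immersion has triple points, and in this case the problem has been open, see \cite[Section~3]{Se25}. Two questions lead to it.

\begin{enumerate}
\item
Every $2$-knot can be isotoped so that its projection to $\R^3$ is a generic immersion. Kalm\'ar asks for a criterion for the curve systems of such projections. A $2$-knot having a projection without triple points is ribbon (see \cite{CKS04}), so the known criterion reaches no other $2$-knots.
\item
The Gauss words of plane curves are recognized by Rosenstiehl's parity conditions \cite{RR78, FO99}, and the criterion of \cite{Ka17} has the same shape. One would like to know whether parity conditions suffice in general and, if not, what is missing.
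\end{enumerate}

All manifolds except $\R^3$ are compact, and we pass freely between the smooth and PL categories. Homology has $\Z_2$ coefficients. A \emph{homology sphere} is a closed connected oriented $3$-manifold with $H_1=0$.

\subsection*{Gauss diagrams and realization}

Let $F$ be a closed connected oriented surface of genus $g$. A \emph{curve system} on $F$ is an immersion $\iota\co C\to F$ of a closed $1$-manifold whose only multiple points are transverse double points, called \emph{crossings}.

\begin{defn}[Gauss diagram]
A \emph{Gauss diagram} $D$ is a curve system together with an involution $\tau$ of $C$ which maps no component to itself, such that the preimages of the crossings can be divided into sextuples $\{p_{ij} : 1\le i,j\le 3,\ i\ne j\}$ with
$$
\iota(p_{ij})=\iota(p_{il}) \qquad\text{and}\qquad \tau(p_{ij})=p_{ji}.
$$
The sextuples are the \emph{triple points} of $D$. We denote their number by $t$.
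\end{defn}

A generic immersion $f$ of $F$ into an oriented $3$-manifold $Q$ has a Gauss diagram: $C$ consists of the pairs $(u,v)$ with $u\ne v$ and $f(u)=f(v)$, while $\iota(u,v)=u$ and $\tau(u,v)=(v,u)$. We say that $D$ is \emph{realizable in $Q$} if it is homeomorphic to the diagram of such an immersion. \emph{Realizable} means realizable in $\R^3$.

The crossings cut $C$ into arcs and circles, which we call \emph{edges}. The components of $F-\iota(C)$ are the \emph{regions}. Two components of $C$ exchanged by $\tau$ form a \emph{pair}, and a pair is \emph{simple} if it passes through no crossing. As the input of an algorithm, $D$ is given by a triangulation of $F$ in which the curves are edge paths and $\tau$ is simplicial. We write $n$ for its size.

\subsection*{Signings and the parity condition}

A \emph{signing} of $D$ is an orientation of $C$ which is reversed by $\tau$. So there are two choices for each pair. A realization induces a signing: if $\nu$ and $\nu'$ are the positive normals at $u$ and $v$, orient $C$ at $(u,v)$ by $\nu'\x\nu$. The left side of each curve then lies on the positive side of the other sheet. (This also shows that $\tau$ preserves no component, since a free involution of a circle preserves orientation.)

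Fix a signing. If $p$ and $q$ are the two preimages of a crossing, let $\varepsilon(p,q)=\pm1$ be the sign of the basis formed by the tangent vectors at $p$ and $q$. For an edge $e$ put $\bar e=\tau(e)$, and let $e^+$ and $e^-$ be the regions on the left and on the right of $e$. A \emph{chain} is a function $B$ from the regions to $\Z_2$. Put $\partial B(e)=B(e^+)+B(e^-)$, and call $B$ \emph{closed} if $\partial B(e)=\partial B(\bar e)$ for every edge $e$.

\begin{defn}[Admissible and good signings]\label{good}
A signing is \emph{admissible} if at every triple point
\begin{equation}\label{adm}
\varepsilon(p_{12},p_{13})=\varepsilon(p_{23},p_{21})=\varepsilon(p_{31},p_{32}).
\end{equation}
It is \emph{good} if, in addition, for every closed chain $B$ there is a chain $B^*$ such that for every edge $e$
\begin{align}
B^*(e^+)&=B^*(\bar e^{\,+}), \label{P1}\\
\partial B^*(e)&=B(\bar e^{\,+}). \label{P2}
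\end{align}
\end{defn}

\begin{rem}\label{linear}
These conditions are linear. Fix a reference signing, and describe any other signing by one variable $x_e\in\Z_2$ for each pair, equal to $1$ if the pair containing $e$ is reversed. Reversing a curve changes the signs $\varepsilon$ along it, so \eqref{adm} is linear in $x$. With left and right taken from the reference signing, \eqref{P1} and \eqref{P2} together become
$$
B^*(e^+)+B^*(\bar e^{\,+})=x_e\bigl(B(e^+)+B(\bar e^{\,+})\bigr),\qquad
\partial B^*(e)=B(\bar e^{\,+})+x_e\,\partial B(e).
$$
It suffices to let $B$ run over a basis of the closed chains. We obtain a linear system of polynomial size in the unknowns $x$ and $B^*$.
\end{rem}

\subsection*{The thickening and the switch operation}

Let $X$ be the $2$-complex obtained from $F$ by identifying $\iota(p)$ with $\iota(\tau p)$ for all $p\in C$. An admissible signing $x$ determines an oriented $3$-manifold $N(x)$, the \emph{thickening} of $X$ (Lemma~\ref{thick}). It is glued from a ball for each triple point, the product of $e$ with a square for each two matched edges $e,\bar e$, and $R\x[-1,1]$ for each region $R$.

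Near the double circle of a simple pair $j$, the complex $X$ is the product of a circle with the letter $\mathsf X$. Replacing this letter by $\mathsf H$ does not change the regular neighbourhood. The replacement cuts the surface along the two circles, reglues the four sides crosswise, and adds an annulus $A_j$ coming from the bar of $\mathsf H$. We call it a \emph{switch}, after the operations of Dehn \cite{De36} and Lippner \cite{Li04}. It can be done in two ways, and at least one of them keeps the surface connected (Lemma~\ref{switch}).

Switch all simple pairs successively, keeping the surface connected. We make these choices once, independently of the signing. The result is a closed connected surface $F'$, possibly non-orientable, with $\chi(F')=\chi(F)$. It is immersed in $N(x)$, and the disjoint annuli $A_j$ have their boundaries on it.

\subsection*{The core}

Choose a set $J_0$ of simple pairs such that the classes $[\partial A_j]\in H_1(F')$, $j\in J_0$, form a basis of the span of all the classes $[\partial A_j]$. Then $|J_0|\le 2g$. Let $J$ be the set of the remaining simple pairs. Let $M(x)$ be a regular neighbourhood of the union of the image of $F'$ and the annuli $A_j$, $j\in J_0$. So $N(x)$ is obtained from $M(x)$ by attaching thickened annuli along disjoint curves
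$$
a_j,\,b_j\subset\partial M(x),\qquad j\in J.
$$

\begin{defn}[Core]
Form the graph whose vertices are the isotopy classes in $\partial M(x)$ of the unoriented curves $a_j$ and $b_j$, with an edge from the class of $a_j$ to the class of $b_j$ for each $j\in J$. A \emph{core} of $x$ is obtained from $M(x)$ by attaching only the thickened annuli which belong to a spanning forest of this graph.
\end{defn}

\subsection*{Characterizing realizable diagrams}

Admissibility, which expresses realizability in \emph{some} orientable $3$-manifold, goes back to Johansson \cite{Jo35}. For spheres in $\R^3$ with triple points there are partial results of Nowik \cite{No07} and Borb\'ely \cite{Bo07}. One can decide realizability by applying the embedding algorithm of Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW18} to every thickening. This gives no criterion, and the known bound on the running time exceeds a tower of exponentials in the size of the whole diagram.

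We show that a diagram is realizable if and only if it has a good signing whose core embeds in $S^3$, and that the size of a core is $O(t+g+1)$. So the parity condition accounts for all but boundedly many double curves. The main tool is Lemma~\ref{annuli}, which produces disjoint annuli in the complement of a $3$-manifold from homotopies between their boundary curves. When the complement consists of balls, this is the geometric step in \cite{Li04}. Our homological reading of the parity condition is modelled on that of planar Gauss words \cite{CE93}; see also \cite{To11} for embeddings into homology spheres.

We also show that the condition on the core is as hard as the general embedding problem for $3$-manifolds, which is NP-hard by de Mesmay, Rieck, Sedgwick and Tancer \cite{MRST20}. The construction starts from the idea of Montesinos \cite{Mo00} and Vigara \cite{Vi04} of representing a $3$-manifold by an immersed sphere. We do not treat non-orientable surfaces or branch points.

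Section~2 states the results. In Section~3 we deduce the main theorem from two statements about thickenings. These are proved in Section~4, apart from Lemma~\ref{annuli}, whose proof occupies Section~5. Section~6 contains the hardness construction.

\section{Main results}

Let $D$ be a Gauss diagram with $t$ triple points on a surface of genus $g$, and put $k=t+g+2$.

\begin{thm}[Main theorem]\label{main}
The diagram $D$ is realizable if and only if it has a good signing whose core embeds in $S^3$. The choice of the spanning forest is immaterial. Every core has a triangulation with $O(k)$ tetrahedra, which can be computed in polynomial time.
\end{thm}

The first condition alone has the following meaning.

\begin{thm}\label{homsphere}
The diagram $D$ has a good signing if and only if it is realizable in some homology sphere. This can be decided in polynomial time.
\end{thm}

\begin{cor}\label{old}
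If $t=g=0$, then $D$ is realizable if and only if it has a good signing.
\end{cor}

\begin{rem}
Corollary~\ref{old} is the theorem of \cite{Ka17}. To see this, let $B_i$ be the characteristic chain of the annulus bounded by the $i$-th pair. For $m\ne i$ put $\epsilon_{im}=1$ if exactly one circle of the $m$-th pair lies in this annulus, and put $\epsilon_{im}=0$ in all other cases. This is the interlacement relation $\mathbf c_i\Subset\mathbf c_m$ of \cite{Ka17}. Put $\nu_j=\sum_m\epsilon_{mj}$.

The closed chains are spanned by the $B_i$ and the constant $1$. For $B=1$ the parity condition says that, in a checkerboard colouring $\kappa$, the left sides of the two circles of the $j$-th pair have the same colour $\xi_j$. In particular the pairing of the circles determines $\tau$ up to isotopy. For $B=B_i$ the solutions of \eqref{P2} are
$$
B^*=(\kappa+1+\xi_i+\nu_i)B_i+\sum_m\epsilon_{im}B_m+\mathrm{const},
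$$
and \eqref{P1} becomes
$$
\sum_m\epsilon_{im}\epsilon_{mj}=\epsilon_{ij}\bigl(1+(\xi_i+\nu_i)+(\xi_j+\nu_j)\bigr)\qquad\text{for all } i,j.
$$
This is Kalm\'ar's condition for the bipartition $\xi+\nu$.
\end{rem}

A diagram may have exponentially many good signings, but only few of them have to be examined. By \cite{MSTW18} there is an algorithm deciding whether a triangulated $3$-manifold with boundary embeds in $S^3$. Let $T(m)$ bound its running time on at most $m$ tetrahedra.

\begin{thm}\label{fpt}
Realizability can be decided in time
$$
2^{O(k\log k)}\bigl(n^{O(1)}+T(O(k))\bigr).
$$
In particular, for fixed $t$ and $g$ it can be decided in polynomial time, and the degree of the polynomial does not depend on $t$ and $g$.
\end{thm}

The next theorem is a converse, already for spheres.

\begin{thm}\label{universal}
Let $V$ be a connected orientable $3$-manifold with non-empty boundary, triangulated with $m$ tetrahedra. One can construct in polynomial time a Gauss diagram $D$ on $S^2$, realizable in $V$, for which the following are equivalent.
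\begin{enumerate}[\rm (a)]
\item $V$ embeds in $S^3$.
\item $D$ is the Gauss diagram of the projection of a $2$-knot.
\item $D$ is realizable.
\item The curve system of $D$ is the multiple point set of a generic immersion $S^2\to\R^3$, with any pairing.
\end{enumerate}
If {\rm (d)} is omitted, then $D$ can be chosen with $O(m)$ triple points.
\end{thm}

For example, the punctured Poincar\'e sphere gives a diagram which has a good signing but is not realizable. Deciding (a) for such manifolds $V$ is NP-hard \cite{MRST20}, so we get

\begin{cor}
It is NP-hard to decide whether a Gauss diagram on $S^2$, or a curve system on $S^2$ without a pairing, comes from a generic immersion into $\R^3$. The same holds for projections of $2$-knots.
\end{cor}

So, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time, in particular no parity criterion of polynomial size, answers the first question of the Introduction.

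\section{Proof of the main theorem}

We use Lemmas~\ref{thick} and~\ref{switch} and the following two statements, all proved in Section~4.

\begin{prop}\label{parity}
An admissible signing $x$ is good if and only if $N(x)$ embeds in a homology sphere.
\end{prop}

\begin{thm}\label{homotopy}
Let $x$ be a good signing. Then $N(x)$ embeds in $S^3$ if and only if $M(x)$ has an embedding in $S^3$ such that for every $j\in J$ the curves $a_j$ and $b_j$, suitably oriented, are freely homotopic in the closure of $S^3-M(x)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{homsphere}]
Combine Lemma~\ref{thick}, Proposition~\ref{parity} and Remark~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $D$ is realizable, then $N(x)\subset S^3$ for some admissible $x$ by Lemma~\ref{thick}. This signing is good by Proposition~\ref{parity}, and its cores are submanifolds of $N(x)$.

Conversely, let $x$ be good and suppose that a core of $x$ lies in $S^3$. In the closure of $S^3-M(x)$, free homotopy of unoriented curves is an equivalence relation. It relates curves which are isotopic in $\partial M(x)$, and it relates the two ends of each annulus of the spanning forest. Hence it relates $a_j$ to $b_j$ for every $j\in J$. By Theorem~\ref{homotopy}, $N(x)$ embeds in $S^3$. Since its boundary is non-empty, it embeds in $\R^3$, and $D$ is realizable. The size bound is Lemma~\ref{switch}~(3).
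\end{proof}

\begin{proof}[Proof of Corollary~\ref{old}]
Here $F'$ is an embedded sphere and $M(x)=S^2\x[-1,1]$. If $x$ is good, then $N(x)$ lies in a homology sphere, which $F'$ separates. So $a_j$ and $b_j$ lie on the same boundary sphere of $M(x)$ and are isotopic there. Hence the core is $S^2\x[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fpt}]
There are at most $3t+2g$ pairs outside $J$. Run through all choices $y$ of their signs which satisfy \eqref{adm}. By Lemma~\ref{switch}, $y$ determines $M=M(x)$, and the possible positions of the curves $a_j,b_j$ fall into $O(k)$ isotopy classes in $\partial M$. Run through all partitions $\mathcal P$ of the set of these classes. There are $2^{O(k\log k)}$ choices of $(y,\mathcal P)$.

For each of them, look for a good signing $x$ extending $y$ such that for every $j\in J$ the classes of $a_j$ and $b_j$ lie in the same block of $\mathcal P$. The last requirement restricts only the sign of the pair $j$, by Lemma~\ref{switch}~(2). So this is a linear system, by Remark~\ref{linear}. If it has a solution, take any solution and test whether its core embeds in $S^3$. Answer yes if one of these tests succeeds.

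A positive answer is correct by Theorem~\ref{main}. Conversely, suppose that $N(x^*)\subset S^3$. Let $y$ be the restriction of $x^*$, and let $\mathcal P$ be the partition given by free homotopy of unoriented curves in the closure of $S^3-M$. The system for $(y,\mathcal P)$ has the solution $x^*$. For any solution $x$, the same embedding of $M$ satisfies the condition of Theorem~\ref{homotopy}. So $N(x)$ and its core embed, and the answer is yes.
\end{proof}

\section{Thickenings and the effect of the switch operation}

\begin{lem}\label{thick}
The signing $x$ induced by a realization of $D$ is admissible, and a regular neighbourhood of the image depends, up to homeomorphism, only on $D$ and $x$. Every admissible signing $x$ is induced by a realization in such a neighbourhood $N(x)$. Hence $D$ is realizable in an oriented $3$-manifold $Q$ if and only if some $N(x)$ embeds in $Q$.
\end{lem}

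\begin{proof}
Let $\nu_1,\nu_2,\nu_3$ be the positive normals at a triple point of a realization. The curve through $p_{ij}$ has direction $\nu_j\x\nu_i$. Since
$$
(\nu_2\x\nu_1)\x(\nu_3\x\nu_1)=\det(\nu_1,\nu_2,\nu_3)\,\nu_1,
$$
all three signs in \eqref{adm} equal the sign of this determinant. A regular neighbourhood of the image consists of the pieces listed in the Introduction. The bundle over a double circle is trivial, because its two sheets are distinguished and cooriented. The signing determines the positions of the four half sheets in each cross-section, and the orientation determines their positive sides. So the gluing maps are determined up to isotopy.

Conversely, let $x$ be admissible. At a triple point choose an orthonormal frame $\nu_1,\nu_2,\nu_3$ of $\R^3$ whose determinant is the common value in \eqref{adm}. Identify a neighbourhood of the $i$-th crossing with a disc in $\nu_i^\perp$, sending the direction at $p_{ij}$ to $\nu_j\x\nu_i$. These identifications preserve orientation and are compatible with $\tau$. Along two matched edges use the product model in which the left side of each edge lies on the positive side of the other sheet. The two sheets induce the same orientation on this model, because $\tau$ reverses the signing. The models agree where they overlap, and adding the products $R\x[-1,1]$ gives an oriented manifold in which $D$ is realized.
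\end{proof}

\begin{lem}\label{switch}\noindent
\begin{enumerate}[\rm (1)]
\item
One of the two switches at a simple pair keeps a connected surface connected.
\item
The manifold $M(x)$ depends only on the signs of the pairs outside $J$. For $j\in J$ the curves $a_j,b_j$ have two possible positions, selected by the sign of the pair $j$. All these $4|J|$ curves are disjoint.
\item
These curves fall into $O(k)$ isotopy classes in $\partial M(x)$, and every core has a triangulation with $O(k)$ tetrahedra. The classes and the triangulation can be computed in polynomial time.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cutting along the two circles creates boundary circles $1,2$ from the first and $3,4$ from the second. Since the surface was connected, some component of the cut surface contains one circle of each kind, say $1$ and $3$. Gluing $1$ to $4$ and $2$ to $3$ gives a connected surface.

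(2) Reverse the sign of $j\in J$, keeping the four half sheets in place in the model over the double circle. Left and right are exchanged, so the positive sides of both sheets are reversed. Thus the four gluing maps to the pieces $R\x[-1,1]$ are composed with $s\mapsto -s$. The part of $M(x)$ inside the model consists of two products of an annulus with $[-1,1]$, each glued along both of its ends. Reflecting these two products gives a homeomorphism between the two versions of $M(x)$ which is the identity elsewhere. It moves $a_j$ and $b_j$ to the opposite faces and does not move the other curves.

(3) Let $K\subset J$. The curves of the non-simple pairs and the boundaries of the annuli $A_j$, $j\in J_0\cup K$, form a graph in $F'$ with $O(k+|K|)$ edges. As $\chi(F')=2-2g$, a subdivision of this graph extends to a triangulation of $F'$ with $O(k+|K|)$ triangles. This gives a triangulation, with $O(k+|K|)$ tetrahedra, of the union of $M(x)$ and the thickened annuli indexed by $K$.

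Taking $K=\emptyset$, we see that $\partial M(x)$ has $O(k)$ components and total genus $O(k)$. So disjoint curves on it fall into $O(k)$ isotopy classes, and a spanning forest $K$ has $O(k)$ edges. Finally, two disjoint curves are isotopic exactly when they cobound an annulus or both bound discs in the same component. This is checked by cutting and computing Euler characteristics.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parity}]
Write $N=N(x)$. We show that both conditions are equivalent to the surjectivity of $H_2(\partial N)\to H_2(N)$.

The group $H_2(N)=H_2(X)$ is the space of closed chains. The components of $\partial N$ correspond to those of $N-X$. So $B$ comes from $H_2(\partial N)$ if and only if there is a locally constant function $\Phi\co N-X\to\Z_2$ whose values on the two sides of each region $R$ differ by $B(R)$. Let $B^*(R)$ be the value on the positive side, so that $B^*(R)+B(R)$ is the value on the negative side. These values define a locally constant function exactly when they match in the four quadrants along every double edge. The quadrant on the positive side of both sheets gives \eqref{P1}. The two adjacent quadrants give
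$$
B^*(e^-)=B^*(\bar e^{\,+})+B(\bar e^{\,+})
$$
and the same equation with $e$ and $\bar e$ exchanged. Given \eqref{P1}, these are \eqref{P2} for $e$ and $\bar e$. The fourth equation follows from the other three because $B$ is closed. So $x$ is good if and only if $H_2(\partial N)\to H_2(N)$ is onto.

If $N$ lies in a homology sphere $Q$, then $H_3(Q,N)\to H_2(N)$ is onto. By excision its image is spanned by the boundaries of the components of $Q-N$. So $H_2(\partial N)\to H_2(N)$ is onto.

Conversely, suppose that this map is onto. Then the intersection pairing $H_2(N)\x H_1(N)\to\Z_2$ vanishes, so by duality $H_1(\partial N)\to H_1(N)$ is onto. If $H_1(N)\ne0$, some simple closed curve in $\partial N$ is therefore non-zero in $H_1(N)$. Attach a $2$-handle along it. This lowers the dimension of $H_1$ and does not change $H_2$. The curve is non-separating in $\partial N$, so the new boundary components are homologous to the old ones and still span $H_2$. Repeating this we reach $H_1=0$. Then the boundary consists of spheres, and filling them with balls gives a homology sphere.
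\end{proof}

We turn to Theorem~\ref{homotopy}. First we make an observation. Let $E$ be a connected $3$-manifold with connected boundary, lying in a homology sphere. Let $S\subset E$ be a properly embedded surface such that $\partial S=\partial W$ for a subsurface $W\subset\partial E$. The closed surface $S\cup W$ is null-homologous in the homology sphere, and the complement of $E$ is connected. Hence
\begin{equation}\label{sides}
S\cup W=\partial E_1\quad\text{for a submanifold } E_1\subset E,
\end{equation}
where $E_1$ need not be connected. We call $E_1$ and its complement in $E$ the two \emph{sides} of $S$. A path in $E$ changes side whenever it crosses $S$.

\begin{lem}\label{annuli}
Let $E\subset S^3$ be a connected $3$-manifold with connected boundary. Let $a_1,b_1,\dots,a_r,b_r$ be disjoint simple closed curves in $\partial E$. Suppose that
\begin{enumerate}[\rm (i)]
\item $a_j\cup b_j$ is the boundary of a subsurface $W_j\subset\partial E$,
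\item for $i\ne j$, either both or neither of $a_i$ and $b_i$ lie in $W_j$,
\item $a_j$ and $b_j$, suitably oriented, are freely homotopic in $E$.
\end{enumerate}
Then there are disjoint properly embedded annuli $S_1,\dots,S_r\subset E$ with $\partial S_j=a_j\cup b_j$.
\end{lem}

This lemma is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{homotopy}]
If $N(x)$ lies in $S^3$, the annuli $A_j$ provide the homotopies. We prove the converse. Write $M=M(x)$.

By Proposition~\ref{parity}, $N(x)$ lies in a homology sphere $Q$. Closed surfaces separate $Q$ and $M$ is connected, so each component of the closure of $Q-M$ has connected boundary. For $j\in J$ the annulus $A_j$ lies in one of these components. Hence $a_j$ and $b_j$ lie in the same component of $\partial M$.

The cycle $a_j+b_j$ bounds $A_j$ outside $M$. It is also null-homologous in $M$. Indeed, its class is a sum of classes $[\partial A_i]$ with $i\in J_0$, and these annuli lie in $M$. Since $H_2(Q)=0$, the Mayer--Vietoris sequence shows that
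$$
H_1(\partial M)\to H_1(M)\oplus H_1(\overline{Q-M})
$$
is injective. So $a_j\cup b_j$ bounds a subsurface $W_j$ of its component of $\partial M$. If $i\ne j$ and $A_i$ lies in the same complementary component as $A_j$, then $A_i$ lies on one side of $A_j$, in the sense of \eqref{sides}. So $W_j$ contains both or neither of $a_i$ and $b_i$. Thus (i) and (ii) of Lemma~\ref{annuli} hold on every component of $\partial M$. They are statements about $\partial M$ alone.

Now take the given embedding of $M$ in $S^3$. Each component of $\partial M$ is the whole boundary of a complementary component $E$, and (iii) holds there by assumption. Lemma~\ref{annuli} gives disjoint annuli $S_j$, $j\in J$, outside $M$ with $\partial S_j=a_j\cup b_j$.

It remains to identify a regular neighbourhood of $M\cup\bigcup S_j$ with $N(x)$. Both are orientable manifolds obtained by attaching thickened annuli to $M$ along the same curves. Such a manifold is determined once we know, for each $j$, how the annulus matches the orientations of $a_j$ and $b_j$. Orient $W_j$ as a part of $\partial M$, and orient $a_j\cup b_j$ as $\partial W_j$. By \eqref{sides}, applied in $Q$ and in $S^3$, each of $A_j$ and $S_j$ can be oriented so that its boundary is $-\partial W_j$. So the two matchings agree, and $N(x)$ embeds in $S^3$.
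\end{proof}

\section{Proof of Lemma~\ref{annuli}}

We use the following extension of Dehn's lemma, due to Shapiro and Whitehead \cite{SW58}. \emph{Suppose that a map of a compact connected planar surface into an orientable $3$-manifold $E$ embeds the boundary of the surface in $\partial E$. Then a non-empty subset of the boundary curves bounds a properly embedded connected planar surface in $E$.}

A \emph{span} of the $j$-th couple is a properly embedded annulus, or a pair of disjoint properly embedded discs, with boundary $a_j\cup b_j$. By (i), (ii) and \eqref{sides} we have
\begin{equation}\label{even}
\text{if $i\ne j$, then $a_i$ and $b_i$ lie on the same side of every span of the $j$-th couple.}
\end{equation}

\smallskip\noindent\emph{Step 1: every couple has a span.}
If $a_j$ is null-homotopic in $E$, then so is $b_j$, and both curves bound embedded discs. By the usual exchange along innermost circles we may take the discs for all such couples to be pairwise disjoint. If $a_j$ is not null-homotopic, apply the theorem of Shapiro and Whitehead to the homotopy in (iii). Neither curve bounds a disc, so we get an embedded annulus. Its core circle is not null-homotopic in $E$.

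\smallskip\noindent\emph{Step 2: the spans can be chosen disjoint.}
Start with the discs and add the annuli one at a time. Let $A$ be the new annulus and let $S$ be one of the earlier spans, which are pairwise disjoint. Put $A$ in general position, so that $A\cap S$ consists of circles. We will remove them by discarding parts of $A$ and adding surfaces parallel to parts of $S$. This creates no new intersections with the other earlier spans, so we can treat these spans in turn.

Suppose that some circle of $A\cap S$ bounds a disc in $S$, and take an innermost such disc. Its boundary is null-homotopic in $E$, so it also bounds a disc in $A$. Replace the disc in $A$ by a push-off of the disc in $S$. The result is an embedded annulus with the same boundary and fewer intersections with $S$.

Repeating this, we either finish or reach the case where $S$ is an annulus and all circles of $A\cap S$ are core circles of $S$. These are not null-homotopic in $E$, so they are core circles of $A$ as well. By \eqref{even} their number is even. Let $c$ and $c'$ be the first and the last of them along $A$. The two end parts of $A$, from $\partial A$ to $c$ and to $c'$, have interiors disjoint from $S$. By \eqref{even} they lie on the same side of $S$. Join them by the part of $S$ between $c$ and $c'$, and push the result to that side. We get an embedded annulus with the same boundary as $A$ and disjoint from $S$.

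\smallskip\noindent\emph{Step 3: the pairs of discs can be replaced by annuli.}
We now have disjoint spans $S_1,\dots,S_r$. Suppose that some of them are pairs of discs. Consider all arcs in the interior of $E$ which join the two discs of such a pair and are transverse to the spans. Choose one, $\alpha$, whose interior meets the spans in the fewest points, and let it join the discs of $S_j$. We claim that the interior of $\alpha$ meets no span.

It does not meet $S_j$, since otherwise a proper subarc would join the two discs. Suppose that it meets $S_i$ with $i\ne j$. The discs of $S_j$ are disjoint from $S_i$, so by \eqref{even} there are at least two intersection points. Take a subarc between two consecutive ones. If its ends lie on different components of $S_i$, then $S_i$ is a pair of discs and the subarc is a better choice than $\alpha$. If they lie on the same component, then the subarc leaves this component and returns to it on the same side. We can then replace the subarc by a path parallel to the component on the other side, which removes at least two intersection points. Both cases contradict the choice of $\alpha$, and the claim follows.

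Join the two discs of $S_j$ by a thin tube along $\alpha$. This turns $S_j$ into an annulus and keeps the spans disjoint. Repeat until all spans are annuli. \qed

\section{Proof of Theorem~\ref{universal}}

\subsection*{A union of spheres}

Subdivide the triangulation of $V$ so that it is simplicial, and add a collar to the boundary. A regular neighbourhood $U$ of the $2$-skeleton is $V$ with finitely many balls removed. It has the standard handle decomposition, with a handle $h_\sigma$ for each simplex $\sigma$ of dimension at most $2$.

Push each handle a little into the adjacent handles of smaller index, moving the $1$-handles deeper than the $2$-handles. The boundaries of the enlarged handles are spheres $S_\sigma$ in general position, and their union $Y$ contains
$$
Y_0=\bigcup_\sigma\partial h_\sigma .
$$
Two of the spheres meet exactly when their simplices are incident, and then they meet in one circle. There are two triple points for each flag consisting of a vertex, an edge and a triangle. So every double circle passes through at least four triple points, which cut it into \emph{arcs of $Y$}.

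\begin{lem}\label{fill}
If $Y$ has a PL embedding in $S^3$, then $V$ embeds in $S^3$.
\end{lem}

\begin{proof}
We first check that $Y_0-\partial h_\sigma$ is connected for every $\sigma$. It is the union of the sets $\partial h_\rho-\partial h_\sigma$, $\rho\ne\sigma$. Each of them is a sphere or a sphere minus a disc, and two of them meet when their simplices are incident. The $1$-skeleton stays connected when an edge is deleted, since each edge lies in a triangle. It also stays connected when a vertex is deleted, since vertex links are connected. So the incidence graph of the simplices other than $\sigma$ is connected, as required.

By Alexander's theorem, the sphere $\partial h_\sigma\subset S^3$ therefore bounds a ball whose interior misses $Y_0$. These interiors are distinct components of $S^3-Y_0$. Mapping each handle onto its ball gives an embedding of $U$. Finally, $U$ is connected, so each of its boundary spheres bounds a ball in the complement. Hence $V$ embeds.
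\end{proof}

\subsection*{One immersed sphere}

We have to join the spheres without making holes in $Y$. To insert a \emph{curl} in a sheet is to replace a small disc by the surface of revolution of an arc with one loop. This creates a double circle whose preimage consists of two concentric circles. The annulus between them is mapped onto a torus. The rest of the sheet is mapped onto a copy of the original sheet, which we identify with it.

Along each arc of $Y$ choose one of the four quadrants, and insert a curl in each of the two sheets bounding it, with the two tori in this quadrant. Choose a spanning tree of the incidence graph of the simplices of dimension at most $2$. For each edge of the tree, join the two tori at one arc of the corresponding double circle by a thin tube. We obtain a generic immersion $f_0\co S^2\to V$, whose diagram $D_0$ has $O(m)$ triple points.

Next we make the pairing visible in the curve system. Number the arcs of $Y$ and the double circles of the curls by $2,3,4,\dots$. On the one numbered $r$, centre $r$ small disjoint spheres, called \emph{bubbles}. Join each bubble by a thin tube, meeting nothing else, to the torus of a curl. For a bubble on an arc use a curl at that arc, and for a bubble on the circle of a curl use that curl. We obtain a generic immersion $f\co S^2\to V$, and we let $D=(C,\iota,\tau)$ be its diagram. It has $O(m^2)$ triple points. Both diagrams are assembled from a fixed list of local patterns, so they can be written down in polynomial time.

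We call the curves of $D_0$ \emph{long}. In $D$ each of them passes through more than two crossings. Each bubble adds four \emph{short} curves, with two crossings each. Two of these are \emph{marks}: a mark crosses a long curve at two consecutive points. The other two are \emph{bubble circles}, which cross each other. The involution $\tau$ exchanges marks with bubble circles.

Let $Z\subset S^2$ be what remains after removing the open annuli of the curls, together with the tubes and bubbles attached to them. The bubble circles lie outside $Z$. The complex $Y=f(Z)$ is obtained from $Z$ by the identifications along the long curves.

\subsection*{The equivalences}

(a)$\Rightarrow$(b). If $V$ embeds in $S^3$, then it embeds in $\R^3$, so we may regard $f$ as an immersion into $\R^3$. No curve of $D$ lies in the same connected component of $\iota(C)$ as its partner. Choose a smooth function $h\co S^2\to\R$ which takes distinct constant values on the components of $\iota(C)$. Then $(f,h)\co S^2\to\R^4$ is an embedding whose projection is $f$.

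The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are trivial.

(d)$\Rightarrow$(a). Let $f'\co S^2\to\R^3$ be a generic immersion with the curve system of $D$, and let $\tau'$ be its involution. Since $\tau'$ preserves the preimages of the crossings, it maps long curves to long curves and short curves to short curves. Call a point of a long curve \emph{marked} if a mark crosses there, and \emph{old} if a long curve crosses there.

Let $s$ be a mark, crossing a long curve at the consecutive points $p$ and $p^*$. Label the sextuple of $\tau'$ through $p$ so that $p=p_{12}$ and $p_{13}\in s$. Then $p_{31}\in\tau'(s)$. If $\tau'(s)$ were a mark, then $p_{32}$, and hence $p_{23}$, would lie on a long curve. So $\tau'(p)=p_{21}$ would be old, and likewise $\tau'(p^*)$. But no two old points are consecutive, because every arc of $Y$ carries bubbles. Hence $\tau'(s)$ is a bubble circle. Then $p_{32}$ and $p_{23}$ lie on short curves, and $\tau'(p)$ is marked.

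Thus $\tau'$ preserves the set of marked points, and so also the set of old points. It therefore maps each edge of $D_0$ to an edge of $D_0$ with the same number of marked points. The image is not the edge itself, because $\tau'$ preserves no component. By our numbering it is the partner of the edge under $\tau$.

A long curve with old points has at least four edges in $D_0$. On such a curve $\tau^{-1}\tau'$ preserves every edge, so it is isotopic to the identity relative to the old points. On the inner circle of a curl, $\tau^{-1}\tau'$ is some homeomorphism, and this extends over the disc of $Z$ which the circle bounds. The remaining double curves of $f'$ match marks with bubble circles, so they make no further identifications in $Z$. Hence $f'(Z)$ is a copy of $Y$ in $\R^3$, and $V$ embeds in $S^3$ by Lemma~\ref{fill}.

Finally, (a), (b) and (c) are equivalent for $D_0$ as well. The proof of (a)$\Rightarrow$(b) is unchanged, and a realization of $D_0$ embeds $Y$ directly. \qed

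\begin{thebibliography}{MSTW18}

\bibitem[Bo07]{Bo07}
A. Borb\'ely, On the self-intersections of an immersed sphere, Bull. Austral. Math. Soc. {\bf 75} (2007), 453--458.

\bibitem[CE93]{CE93}
G. Cairns and D. M. Elton, The planarity problem for signed Gauss words, J. Knot Theory Ramifications {\bf 2} (1993), 359--367.

\bibitem[CKS04]{CKS04}
S. Carter, S. Kamada and M. Saito, Surfaces in $4$-space, Springer, 2004.

\bibitem[De36]{De36}
M. Dehn, \"Uber kombinatorische Topologie, Acta Math. {\bf 67} (1936), 123--168.

\bibitem[FO99]{FO99}
H. de Fraysseix and P. Ossona de Mendez, On a characterization of Gauss codes, Discrete Comput. Geom. {\bf 22} (1999), 287--295.

\bibitem[Jo35]{Jo35}
I. Johansson, \"Uber singul\"are Elementarfl\"achen und das Dehnsche Lemma, Math. Ann. {\bf 110} (1935), 312--320.

\bibitem[Ka17]{Ka17}
B. Kalm\'ar, Interlacement of double curves of immersed spheres, arXiv:1704.05823.

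\bibitem[Li04]{Li04}
G. Lippner, On double points of immersions of spheres, Manuscripta Math. {\bf 113} (2004), 239--250.

\bibitem[MSTW18]{MSTW18}
J. Matou\v sek, E. Sedgwick, M. Tancer and U. Wagner, Embeddability in the $3$-sphere is decidable, J. ACM {\bf 65} (2018); arXiv:1402.0815.

\bibitem[MRST20]{MRST20}
A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer, Embeddability in $\R^3$ is NP-hard, J. ACM {\bf 67} (2020); arXiv:1708.07734.

\bibitem[Mo00]{Mo00}
J. M. Montesinos-Amilibia, Representing $3$-manifolds by Dehn spheres, in: Contribuciones matem\'aticas: homenaje a Joaqu\'in Arregui Fern\'andez, Editorial Complutense, 2000.

\bibitem[No07]{No07}
T. Nowik, Dissecting the $2$-sphere by immersions, Geom. Dedicata {\bf 127} (2007), 37--41.

\bibitem[RR78]{RR78}
R. C. Read and P. Rosenstiehl, On the Gauss crossing problem, Colloq. Math. Soc. J\'anos Bolyai {\bf 18}, North-Holland, 1978, 843--876.

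\bibitem[Se25]{Se25}
J. Seidel, An invariant for triple-point-free immersed spheres, arXiv:2506.21130.

\bibitem[SW58]{SW58}
A. Shapiro and J. H. C. Whitehead, A proof and extension of Dehn's lemma, Bull. Amer. Math. Soc. {\bf 64} (1958), 174--178.

\bibitem[To11]{To11}
D. Tonkonog, Embedding $3$-manifolds with boundary into closed $3$-manifolds, Topology Appl. {\bf 158} (2011), 1157--1162.

\bibitem[Vi04]{Vi04}
R. Vigara, A new proof of a theorem of J. M. Montesinos, J. Math. Sci. Univ. Tokyo {\bf 11} (2004), 325--351.

\end{thebibliography}

\end{document}
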